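\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Evaluation Complexity of Noisy Derivative-Free Optimization\\ with Equality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many noisy function values are needed to find an approximate stationary point of a smooth nonconvex problem in $n$ variables, with or without equality constraints. Let $M$, $\Delta$ and $\delta$ bound the curvature, the initial gap and the adversarial noise. For a target accuracy $\epsilon$, put $T=M\Delta/\epsilon^2$ and $\eta=M\delta/\epsilon^2$. When $T$ is large, $\eta$ is small and $n\gtrsim\log^2T$, the minimax number of evaluations is $nT\exp(\Theta(n\eta))$ for deterministic methods and $nT\exp(\Theta(n\eta^2))$ for randomized methods, up to absolute constants. Hence the finite-difference noise floor $\sqrt{nM\delta}$ is optimal among deterministic methods of comparable cost, while the optimal randomized floor is $n^{1/4}\sqrt{M\delta}$. At the latter accuracy, randomization saves a factor $\exp(\Theta(\sqrt n))$. A sequential quadratic programming method attains both bounds for any number of constraints, with no assumption on the rank of the Jacobian.
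\end{abstract}

\section{Introduction}

Simulation codes return function values of limited accuracy, and often nothing else. We study the problem
\begin{equation}\label{eq.prob}
\min_{x\in\R^n} f(x)\quad\text{s.t.}\quad c(x)=0,
\end{equation}
where $f:\R^n\to\R$ and $c:\R^n\to\R^m$ have Lipschitz continuous first derivatives and may be nonconvex. They can be accessed only through values $\bar f$ and $\bar c$ with
\begin{equation}\label{eq.noise}
|\bar f(x)-f(x)|\le\epsilon_f\qquad\text{and}\qquad\|\bar c(x)-c(x)\|\le\epsilon_c .
\end{equation}
The unconstrained case $m=0$ is included. The errors need not have mean zero, so averaging does not remove them. We ask which accuracies can be reached, and at what cost.

Noise-aware methods for constrained problems include sequential quadratic programming (SQP) methods \cite{BSZ,OB,OBN,SN} and an interior-point method \cite{CDW}. Our starting point is the work of Berahas, Shi and Zhou \cite{BSZ}. They allow rank-deficient Jacobians and prove $\mathcal O(\epsilon^{-2})$ iteration bounds for accuracies above a noise floor. Their analysis takes derivative errors $\epsilon_g$ and $\epsilon_J$ as given, and their experiments use $\epsilon_g=\sqrt{\epsilon_f}$ and $\epsilon_J=\sqrt{\epsilon_c}$ to model derivative-free estimates. This relation hides the dimension. For an $L$-smooth function, the standard error bound for finite differences is of order $\sqrt{nL\epsilon_f}$ \cite{BCCS}, and this floor carries over to the guarantees of methods that use them \cite{CS}; see also \cite{BCS}. These analyses do not say whether the factor $\sqrt n$ belongs to the methods or to the problem.

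A second line of work studies the limits of all methods. Singer and Vondr\'ak \cite{SV} and Risteski and Li \cite{RL} use concentration of measure to hide a direction under adversarial noise in convex problems; see \cite{Gas,Log} for further results on admissible noise. The work closest to ours is that of Jin, Liu, Ge and Jordan \cite{JLGJ}. For second-order stationary points of unconstrained functions with Lipschitz Hessians, they show that polynomially many queries tolerate noise of order $\epsilon^{3/2}/n$, and no more up to logarithmic factors. They also show that exponentially many queries remove the dependence on $n$. They do not separate deterministic from randomized methods or determine the number of queries. Finally, the factor $\epsilon^{-2}$ is unavoidable even with exact derivatives \cite{CDHS}. Zeroth-order lower bounds that also contain the factor $n$ appear in \cite{PTJ,XY}.

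\subsection{Contributions}

Let $\Lambda$ be a penalty parameter, and let $M\ge L+\Lambda\Gamma$ and $\delta\ge\epsilon_f+\Lambda\epsilon_c$, where $L$ and $\Gamma$ are the Lipschitz constants of the derivatives of $f$ and $c$. Let $\Delta$ bound the initial gap of the merit function, and define
\begin{equation}\label{eq.Teta}
T:=M\Delta/\epsilon^2\qquad\text{and}\qquad\eta:=M\delta/\epsilon^2 .
\end{equation}
Our main result, Theorem~\ref{thm.main}, identifies the minimax number of evaluations as
\[
\Theta(nT)\,e^{\Theta(n\eta)}\quad\text{(deterministic methods)},\qquad
\Theta(nT)\,e^{\Theta(n\eta^2)}\quad\text{(randomized methods)}.
\]
All implied constants are absolute. Table~\ref{tab} lists the resulting noise floors. The contribution is the dependence on the noise; we claim no novelty for the case $\delta=0$.
\begin{itemize}
\item \textbf{Finite differences are optimal among deterministic methods.} With $\mathcal O(nT)$ evaluations, no deterministic method improves on the floor $\sqrt{nM\delta}$ by more than a constant factor. This covers every deterministic interpolation-based or direct-search method. To our knowledge, no such lower bound was known, even for $m=0$.
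\item \textbf{Randomization improves the floor by exactly $n^{1/4}$.} It suffices to rotate the difference stencil at random and to lengthen the difference interval. At $\eta=n^{-1/2}$ this costs $\mathcal O(nT)$ evaluations, whereas every deterministic method needs $nTe^{\Omega(\sqrt n)}$.
\item \textbf{The trade-off is sharp for every larger budget.} We give stencils that interpolate between central differences and a net of the sphere, and we prove matching lower bounds without logarithmic losses.
\item \textbf{The number and rank of the constraints do not matter.} The upper bounds are independent of $m$ and of the singular values of the Jacobian. The lower bounds hold both without constraints and for an exact linear objective with one noisy, regular constraint.
\end{itemize}

\begin{table}[h]
\centering
\caption{Order of the best attainable accuracy, in units of $\sqrt{M\delta}$ (Corollary~\ref{cor.floor}).}\label{tab}
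\begin{tabular}{lcc}
\toprule
Evaluations & Deterministic & Randomized\\
\midrule
$\mathcal O(nT)$ & $n^{1/2}$ & $n^{1/4}$\\
$b\,nT$, with $b$ large and $\log b\le n$ & $(n/\log b)^{1/2}$ & $(n/\log b)^{1/4}$\\
unlimited & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec.method} states the model and the algorithm. Section~\ref{sec.analysis} analyzes the derivative estimates, constructs the hard problems and proves the main theorems. Section~\ref{sec.final} discusses what remains open.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and its operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $J(x)\in\R^{m\times n}$ for the Jacobian of $c$. The orthogonal projection onto a subspace $V$ is $\Pi_V$. A $\theta$-net of a set is a subset that comes within distance $\theta$ of each of its points. Overbars mark noisy quantities. The letters $C$ and $\gamma$, with or without subscripts, denote positive absolute constants.

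\section{Derivative-Free Sequential Quadratic Programming Method}\label{sec.method}

\subsection{Assumptions and Preliminaries}

Fix $\Lambda,M,\Delta,\epsilon>0$ and $\delta\ge0$. The initial point is $x_0=0$. We use the merit function
\[
\phi(x):=f(x)+\Lambda\|c(x)\|,
\]
so that $1/\Lambda$ plays the role of the merit parameter in \cite{BSZ}.

\begin{assumption}\label{ass.prob}
The maps $\nabla f$ and $J$ are Lipschitz continuous on $\R^n$ with constants $L$ and $\Gamma$, where $L+\Lambda\Gamma\le M$. Moreover, $\phi(0)-\inf\phi\le\Delta$.
\end{assumption}

\begin{assumption}\label{ass.noise}
An evaluation at $x$ returns $(\bar f(x),\bar c(x))$ satisfying \eqref{eq.noise}, where $\epsilon_f+\Lambda\epsilon_c\le\delta$. The errors may depend on $x$ and on the points evaluated earlier.
\end{assumption}

Dependence on earlier points occurs, for example, when a simulation is warm started. We call the noise \emph{static} if it depends on $x$ alone.

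A pair $(x,y)\in\R^n\times\R^m$ is \emph{$\epsilon$-stationary} if
\begin{equation}\label{eq.stat}
\|y\|\le\Lambda,\qquad\|\nabla f(x)+J(x)^\top y\|\le\epsilon,\qquad\text{and}\qquad\Lambda\|c(x)\|-\ip{y}{c(x)}\le\epsilon^2/M .
\end{equation}
For $m=0$ this means $\|\nabla f(x)\|\le\epsilon$. In general, it yields the usual alternative between an approximate KKT point and an approximate infeasible stationary point.

\begin{lemma}\label{lem.kkt}
Let $(x,y)$ be $\epsilon$-stationary, with $\|\nabla f(x)\|\le\kappa_g$ and $\|J(x)\|\le\kappa_J$ for some $\kappa_g,\kappa_J>0$. If $\sigma\ge2(\kappa_g+\epsilon)/\Lambda$, then
\[
\|c(x)\|\le\frac{8\kappa_J^2\epsilon^2}{\sigma^2\Lambda M}\qquad\text{or}\qquad\|J(x)^\top c(x)\|<\sigma\|c(x)\| .
\]
\end{lemma}
\begin{proof}
Suppose that the first inequality fails, and let $w=c(x)/\|c(x)\|$. By \eqref{eq.stat},
\[
\|\Lambda w-y\|^2\le2\Lambda(\Lambda-\ip yw)\le\frac{2\Lambda\epsilon^2}{M\|c(x)\|}<\frac{\Lambda^2\sigma^2}{4\kappa_J^2}.
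\]
Hence $\Lambda\|J(x)^\top w\|<\|J(x)^\top y\|+\Lambda\sigma/2\le\kappa_g+\epsilon+\Lambda\sigma/2\le\Lambda\sigma$.
\end{proof}

The second alternative is excluded by the error bound $\|J^\top c\|\ge\sigma\|c\|$. That bound holds when $JJ^\top\succeq\sigma^2I$, and it can also hold when constraints are redundant.

An \emph{instance} consists of a number $m\ge0$, functions $(f,c)$ and an error rule satisfying Assumptions~\ref{ass.prob} and~\ref{ass.noise}. A \emph{method} knows $(n,m,\Lambda,M,\Delta,\delta,\epsilon)$ and chooses its points by any measurable adaptive rule. Let $\mathcal N_1$ be the least $N$ such that some deterministic method returns an $\epsilon$-stationary pair on every instance within $N$ evaluations. Define $\mathcal N_2$ in the same way for randomized methods, which must succeed with probability at least $2/3$ on every instance. Throughout, $p=1$ refers to the deterministic case and $p=2$ to the randomized case.

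We use three standard facts.
\begin{itemize}
\item[(F1)] The unit sphere of $\R^d$ has a $\frac14$-net with at most $9^d$ points \cite[Section 4.2]{Ver}.
\item[(F2)] If $v$ is uniform on the unit sphere of $\R^d$ and $z\in\R^d$, then $\Prob[\ip vz>\|z\|/2]\le e^{-d/8}$ \cite[Lemma 2.2]{Ball}.
\item[(F3)] Let $n\ge3$, let $Q$ be Haar distributed on $SO(n)$, and let $X$ be a real function on $SO(n)$ that is $1$-Lipschitz for $\|\cdot\|_F$. Then $\Prob[X(Q)\ge\E X(Q)+t]\le e^{-\gamma_0nt^2}$ for all $t>0$ \cite[Theorem 5.17]{Mec}.
\end{itemize}

\subsection{The Method}

Let $\Phi:=(f,\Lambda c)$. Its Jacobian $\Phi'$ is $M$-Lipschitz, and its noisy values satisfy $\|\bar\Phi-\Phi\|\le\delta$. We estimate $\Phi'(x)$ using an integer $r\in\{1,\dots,n\}$, an interval $h>0$ and a rotation $Q$.

Split the coordinates into $r$ nonempty groups of size at most $\lceil n/r\rceil$. Let $U_i\subset\R^n$ be a $\frac14$-net of the unit sphere of the $i$th coordinate subspace, and let $W$ be a $\frac14$-net of the unit sphere of $\R^r$, all chosen as in (F1). For each $u\in U_1\cup\dots\cup U_r$, compute
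\[
D(u):=\frac{\bar\Phi(x+hQu)-\bar\Phi(x-hQu)}{2h}.
\]
This takes at most $2r\,9^{\lceil n/r\rceil}$ evaluations. Let $\mathcal Z:=W\times U_1\times\dots\times U_r$. The estimate $A$ is the solution of least Frobenius norm of
\begin{equation}\label{eq.fit}
\min_{A\in\R^{(m+1)\times n}}\ \max_{(w,u_1,\dots,u_r)\in\mathcal Z}\ \Big\|\sum_{i=1}^rw_i\big(AQu_i-D(u_i)\big)\Big\| .
\end{equation}
We write $\bar g^\top$ for the first row of $A$ and $\Lambda\bar J$ for the remaining rows.

At iterate $x_k$, the step $d_k$ solves
\begin{equation}\label{eq.sub}
\min_{d\in\R^n}\ \ip{\bar g_k}{d}+\Lambda\|\bar c_k+\bar J_kd\|+M\|d\|^2 .
\end{equation}
By the optimality conditions of this convex problem, there is a multiplier $y_k$ with
\begin{equation}\label{eq.subopt}
\|y_k\|\le\Lambda,\qquad\ip{y_k}{\bar c_k+\bar J_kd_k}=\Lambda\|\bar c_k+\bar J_kd_k\|,\qquad\bar g_k+\bar J_k^\top y_k+2Md_k=0 .
\end{equation}
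We take the one of least norm. The model reduction is
\[
l_k:=-\ip{\bar g_k}{d_k}+\Lambda\|\bar c_k\|-\Lambda\|\bar c_k+\bar J_kd_k\| .
\]

\begin{algorithm}[h]
\caption{Derivative-Free Noise-Aware SQP}\label{alg}
\begin{algorithmic}[1]
\Require $\Lambda$, $M$, stencil parameters $(r,h)$, iteration limit $K$
\For{$k=0,\dots,K-1$}
\State \textbf{Option I} ($p=1$): set $Q=I$. \textbf{Option II} ($p=2$): draw a new Haar $Q\in SO(n)$.
\State Evaluate $\bar c_k=\bar c(x_k)$ and compute $(\bar g_k,\bar J_k)$ from \eqref{eq.fit} at $x_k$.
\State Compute $(d_k,y_k)$ from \eqref{eq.sub}--\eqref{eq.subopt} and set $x_{k+1}=x_k+d_k$.
\EndFor
\State Return $(x_k,y_k)$, where $k<K$ minimizes $l_k$ (Option I) or is uniformly random (Option II).
\end{algorithmic}
\end{algorithm}

\begin{remark}
We relate Algorithm~\ref{alg} to earlier methods.
\begin{itemize}
\item \textbf{The step.} Subproblem \eqref{eq.sub} is the classical exact-penalty SQP subproblem \cite{Fle}, and our descent argument follows the standard pattern of \cite{CGT}. It is solvable whatever the rank of $\bar J_k$.
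\item \textbf{The stencil.} For $r=n$, the ordinary central-difference matrix along the columns of $Q$ solves \eqref{eq.fit}, and $2n$ evaluations suffice. Random orthogonal directions are well known \cite{BCCS,Koz}. The choices $r<n$ spend more evaluations to tolerate more noise.
\item \textbf{Comparison to smoothing.} Smoothing over a ball of radius $h$ gives a gradient bias of order $Lh+\sqrt n\,\epsilon_f/h$; compare \cite{Gas,RL}. For one function and a polynomial budget, this already points to the upper bound $n^{1/4}\sqrt{L\epsilon_f}$. Lemma~\ref{lem.est} gives the same order for the total error of a whole Jacobian, with $2n$ evaluations and no dependence on $m$.
\end{itemize}
\end{remark}

\section{Complexity Analysis}\label{sec.analysis}

Section~\ref{sec.pert} contains the estimates behind the upper bounds. Section~\ref{sec.family} constructs functions whose stationary points can be reached only by discovering many hidden directions in sequence. Section~\ref{sec.hide} shows how long noise can conceal each direction. The main theorems follow in Section~\ref{sec.main}.

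\subsection{Perturbation Analysis}\label{sec.pert}

The first lemma shows that a random rotation removes the factor $\sqrt r$ from the truncation error.

\begin{lemma}\label{lem.est}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold, and fix $x$. There is an absolute constant $C_0\ge3$ such that the solution of \eqref{eq.fit} satisfies
\begin{align}
\|A-\Phi'(x)\|&\le2\sqrt r\,Mh+4\sqrt r\,\delta/h&&\text{for every rotation }Q,\label{eq.estdet}\\
\big(\E\|A-\Phi'(x)\|^2\big)^{1/2}&\le C_0Mh+4\sqrt r\,\delta/h&&\text{for Haar distributed }Q.\label{eq.estrand}
\end{align}
\end{lemma}
\begin{proof}
The vectors $\sum_iw_iu_i$, indexed by $\mathcal Z$, form a $\frac12$-net of the unit sphere of $\R^n$. Indeed, write a unit vector as $\sum_ib_iz_i$, where $z_i$ is a unit vector in the $i$th subspace and $\|b\|=1$. Choose $u_i$ within $\frac14$ of $z_i$, and $w$ within $\frac14$ of $b$. By orthogonality, each of these two replacements moves the vector by at most $\frac14$.

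Let $\varrho$ be the objective value of \eqref{eq.fit} at $\Phi'(x)$. Then $(A-\Phi'(x))Q$ maps every point of the net to a vector of norm at most $2\varrho$. It follows that $\|A-\Phi'(x)\|\le2\varrho+\frac12\|A-\Phi'(x)\|$, so $\|A-\Phi'(x)\|\le4\varrho$.

On the unit ball, define
\[
R(u):=\frac{\Phi(x+hu)-\Phi(x-hu)}{2h}-\Phi'(x)u .
\]
This map is odd, and $\|R(u)\|\le Mh/2$. Its derivative is $\frac12(\Phi'(x+hu)+\Phi'(x-hu))-\Phi'(x)$, so it is $Mh$-Lipschitz. For $z=(w,u_1,\dots,u_r)\in\mathcal Z$, put $X_z(Q):=\|\sum_iw_iR(Qu_i)\|$. Since $\|w\|_1\le\sqrt r$,
\begin{equation}\label{eq.varrho}
\varrho\le\max_{z\in\mathcal Z}X_z(Q)+\sqrt r\,\delta/h\qquad\text{and}\qquad X_z(Q)\le\sqrt r\,Mh/2 .
\end{equation}
This proves \eqref{eq.estdet}, and also \eqref{eq.estrand} when $n\le2$.

Let $n\ge3$. The vectors $u_1,\dots,u_r$ are orthonormal. For $i\ne j$, some rotation reverses $u_i$ and fixes $u_j$. Haar invariance and oddness therefore give $\E\ip{R(Qu_i)}{R(Qu_j)}=0$, and so $\E X_z^2\le(Mh/2)^2$. By the Cauchy--Schwarz inequality,
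\[
|X_z(Q)-X_z(Q')|\le Mh\sum_i|w_i|\,\|(Q-Q')u_i\|\le Mh\|Q-Q'\|_F .
\]
Since $|\mathcal Z|\le9^{r+n}\le81^n$, (F3) and a union bound give
\[
\Prob\Big[\max_zX_z\ge Mh\big(\tfrac12+t\big)\Big]\le\min\{1,(81e^{-\gamma_0t^2})^n\}\le81e^{-\gamma_0t^2}.
\]
Thus $\E\max_zX_z^2$ is at most an absolute multiple of $M^2h^2$, and \eqref{eq.estrand} follows from \eqref{eq.varrho}.
\end{proof}

The next lemma shows that derivative errors of order $\epsilon$ are harmless. Let $E_k:=\|A_k-\Phi'(x_k)\|$, where $A_k$ is the estimate at iteration $k$.

\begin{lemma}\label{lem.sqp}
Suppose that Assumptions~\ref{ass.prob} and~\ref{ass.noise} hold, $\eta\le1/162$ and $K=\lceil72T\rceil$. If $E_k\le\epsilon/15$ for all $k$, then Option~I returns an $\epsilon$-stationary pair. If $\E E_k^2\le(\epsilon/15)^2$ for all $k$, then Option~II does so with probability at least $2/3$.
\end{lemma}
\begin{proof}
By \eqref{eq.subopt},
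\begin{equation}\label{eq.lk}
l_k=2M\|d_k\|^2+\big(\Lambda\|\bar c_k\|-\ip{y_k}{\bar c_k}\big),
\end{equation}
and both terms are nonnegative. Both $\|\bar g_k-\nabla f(x_k)\|$ and $\Lambda\|\bar J_k-J(x_k)\|$ are at most $E_k$. Taylor's theorem, Young's inequality and \eqref{eq.lk} give
\[
\phi(x_{k+1})-\phi(x_k)\le-l_k+2\delta+2E_k\|d_k\|+\tfrac M2\|d_k\|^2\le-\tfrac12l_k+2\delta+2E_k^2/M .
\]
Summing over $k$, we obtain
\begin{equation}\label{eq.sum}
\frac1K\sum_{k<K}l_k\le\frac{2\Delta}K+4\delta+\frac4{MK}\sum_{k<K}E_k^2 .
\end{equation}
Define
\[
Y_k:=\|\nabla f(x_k)+J(x_k)^\top y_k\|^2+M\big(\Lambda\|c(x_k)\|-\ip{y_k}{c(x_k)}\big).
\]
Both terms are nonnegative, so $Y_k\le\epsilon^2$ implies \eqref{eq.stat}. By \eqref{eq.subopt}, the first term is at most $(2M\|d_k\|+2E_k)^2$. With \eqref{eq.lk}, this gives $Y_k\le4Ml_k+8E_k^2+2M\delta$.

Under Option~I, \eqref{eq.sum} shows that the returned index satisfies
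\[
Y_k\le8M\Delta/K+24(\epsilon/15)^2+18M\delta\le\epsilon^2/3 .
\]
Under Option~II the same bound holds in expectation, and Markov's inequality completes the proof.
\end{proof}

\subsection{A Family of Hard Problems}\label{sec.family}

As in \cite{CDHS}, we reveal hidden directions one at a time. Our construction must also allow each direction to be perturbed by a small smooth function, because the deterministic lower bound depends on such perturbations.

In any dimension, let $B(z):=\sqrt{1+\|z\|^2}$ and $\hat z:=z/B(z)=\nabla B(z)$. A \emph{gate} is a function
\begin{equation}\label{eq.gate}
\rho(z)=B(z)\big(q(\hat z)-\tfrac12\big),\qquad q(\cdot)=\ip v\cdot-\psi(\cdot).
\end{equation}
Here $1\le\|v\|\le2$, and on the unit ball $|\psi|\le\frac18$, $\|\nabla\psi\|\le\frac18$ and $\nabla\psi$ is $\frac18$-Lipschitz. All functions below have locally Lipschitz gradients, and bounds on second derivatives are meant almost everywhere.

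\begin{lemma}\label{lem.gate}
Every gate satisfies $\rho\le2B$, $\|\nabla\rho\|\le3$ and $\|\nabla^2\rho\|\le2/B$. If $\alpha\ge0$ and $\|\hat z-\alpha\nabla\rho(z)\|<\frac1{10}$, then $\alpha<8$ and $\rho(z)>-1$.
\end{lemma}
\begin{proof}
The Jacobian of $z\mapsto\hat z$ is $(I-\hat z\hat z^\top)/B(z)$. Hence
\[
\nabla\rho(z)=v-\big(\tfrac12+\psi(\hat z)\big)\hat z-(I-\hat z\hat z^\top)\nabla\psi(\hat z).
\]
The right-hand side has norm at most $\frac{11}4$ and is $\frac98$-Lipschitz as a function of $\hat z$. Together with \eqref{eq.gate}, this gives the three bounds.

Next, $\ip{\nabla\rho}{v/\|v\|}\ge1-\frac12-\frac14=\frac14$. If $\alpha\ge8$, the component of $\hat z-\alpha\nabla\rho$ along $v$ is therefore at most $-1$.

Finally, suppose that $\rho(z)\le-1$. Since $\rho(0)\ge-\frac58$ and $\|\nabla\rho\|\le3$, we have $\|z\|\ge\frac18$. Direct calculation gives
\[
\ip{\nabla\rho(z)}z=\rho(z)+\frac{\frac12+\psi(\hat z)-\ip{\nabla\psi(\hat z)}{\hat z}}{B(z)}\le-\frac14 .
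\]
So the component of $\hat z-\alpha\nabla\rho$ along $z$ is at least $\|\hat z\|\ge65^{-1/2}>\frac1{10}$.
\end{proof}

Take a complete binary tree of height $H\ge1$. Its $\ell=2^H$ leaves have level $0$ and are numbered $1,\dots,\ell$ from left to right. An internal node $\nu$ has a left child $\nu^-$ and a right child $\nu^+$. For $t<\ell$, let $\nu_t$ be the lowest common ancestor of leaves $t$ and $t+1$. Each internal node equals $\nu_t$ for exactly one $t$, namely the last leaf of its left subtree.

Write $x=(x^0,x^1,\dots,x^H)$, with $x^0\in\R^{n_0}$ and $x^j\in\R^{n_1}$ for $j\ge1$. Give each node $\nu$ of level $j$ a gate $\rho_\nu$ that acts on $x^j$. We write $v_t$ and $q_t$ for the data \eqref{eq.gate} of leaf $t$.

For $\alpha<\beta$, the \emph{ramp on $[\alpha,\beta]$} is the function that vanishes on $(-\infty,\alpha-1]$ and whose derivative equals $8$ on $[\alpha,\beta]$, equals $0$ outside $(\alpha-1,\beta+1)$, and interpolates linearly in between. Its maximum is $8(\beta-\alpha+1)$. Let $u_0$ be the ramp on $[-1,2]$. For $j\ge1$, let $R_j:=(3/2)^j$ and let $u_j$ be the ramp on $[1,2R_j]$. Fix a piecewise quadratic $C^1$ function $\omega$ with
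\[
\omega=0\text{ on }(-\infty,1],\qquad\omega=1\text{ on }[2,\infty),\qquad0\le\omega'\le2,\qquad|\omega''|\le4 .
\]
Put $S_0:=64$ and $S_j:=2S_{j-1}+16R_j$. Then $S_j\le112\cdot2^j$.

For a leaf $t$, and for an internal node $\nu$ of level $j$ with $w_\nu:=\omega(\rho_\nu/R_j)$, define
\begin{align}
P_t&:=u_0(\rho_t)+\omega(\rho_t)\,u_0(\rho_{\nu_t}),\label{eq.leaf}\\
P_\nu&:=u_j(\rho_\nu)+(1-w_\nu)P_{\nu^-}+w_\nu\,(S_{j-1}+P_{\nu^+}).\label{eq.node}
\end{align}
The product in \eqref{eq.leaf} is omitted for $t=\ell$. Its role is to expose the gate at $\nu_t$ once the direction at leaf $t$ has been found. The hard function is
\[
F(x):=\sum_{j=0}^H\big(B(x^j)-1\big)-P_{\rm root}.
\]

Regard the gate values as independent real variables. By induction on the level $j$ of $\nu$,
\begin{equation}\label{eq.mono}
0\le P_\nu\le S_j,\qquad P_\nu\text{ is nondecreasing in every gate value},\qquad\partial P_\nu/\partial\rho_\nu\ge u_j'(\rho_\nu).
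\end{equation}
The inductive step uses $S_{j-1}+P_{\nu^+}-P_{\nu^-}\ge0$.

We also need a second form of the recursion. Obtain $G_\nu$ from $P_\nu$ by adding one term for each proper ancestor $\nu'$ of $\nu$. If $\nu'$ has level $j'$, the term is $u_{j'}(\rho_{\nu'})$ when $\nu$ lies in its left subtree, and $u_{j'}(\rho_{\nu'})+S_{j'-1}$ otherwise. Then
\begin{equation}\label{eq.G}
G_\nu=(1-w_\nu)G_{\nu^-}+w_\nu G_{\nu^+},\qquad0\le G_{\nu^+}-G_{\nu^-}\le2S_{j-1},\qquad P_{\rm root}=G_{\rm root}=\sum_{t=1}^\ell\pi_tG_t .
\end{equation}
Here $\pi_t$ is the product of the factors $w_\nu$ or $1-w_\nu$ along the path to leaf $t$. These weights are nonnegative, sum to one and do not involve the leaf gates.

\begin{lemma}\label{lem.F}
For every choice of gates, the following hold.
\begin{itemize}
\item[(a)] $F(0)\le0$ and $F\ge-112\,\ell$.
\item[(b)] $\nabla F$ is $C_1$-Lipschitz, for an absolute constant $C_1\ge1$.
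\item[(c)] If $\|\nabla F(x)\|<\frac1{10}$, then $\rho_{\nu_{\ell-1}}>0$ at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq.mono}.

(b) Up to a constant, a leaf function $G_t$ consists of one ramp term for each block $x^j$, plus the product in \eqref{eq.leaf}. The ramp terms have a block diagonal Hessian of norm at most $8\cdot9+8\cdot2$. The two factors of the product are bounded, together with their first two derivatives, by absolute constants. Hence $\|\nabla^2G_t\|\le\lambda_0$ for an absolute constant $\lambda_0$.

Suppose that $\lambda_{j-1}$ bounds the Hessians at level $j-1$, and let $\nu$ have level $j$. The difference $G_{\nu^+}-G_{\nu^-}$ takes values in $[0,2S_{j-1}]$ and has a $2\lambda_{j-1}$-Lipschitz gradient. A nonnegative function $g$ with a $\lambda$-Lipschitz gradient satisfies $\|\nabla g\|^2\le2\lambda g$. So the gradient of this difference has norm at most $(8\lambda_{j-1}S_{j-1})^{1/2}$.

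Wherever $w_\nu$ is not locally constant, $B(x^j)\ge\rho_\nu/2\ge R_j/2$. Lemma~\ref{lem.gate} then gives $\|\nabla w_\nu\|\le6/R_j$ and $\|\nabla^2w_\nu\|\le44/R_j^2$. By \eqref{eq.G},
\[
\|\nabla^2G_\nu\|\le\lambda_{j-1}+\frac{12\sqrt{8\lambda_{j-1}S_{j-1}}}{R_j}+\frac{88S_{j-1}}{R_j^2}\le\Big(\sqrt{\lambda_{j-1}}+\frac{17\sqrt{S_{j-1}}}{R_j}\Big)^2=:\lambda_j .
\]
The series $\sum_j\sqrt{S_{j-1}}/R_j$ converges because $\sqrt2<3/2$. Thus $C_1:=1+\sup_j\lambda_j$ is finite and bounds $\|\nabla^2F\|$.

(c) We descend from the root. Suppose that we have reached a node $\nu$ of level $j$ such that $P_{\rm root}=G_\nu$ near $x$. The only gate of level $j$ that occurs in $G_\nu$ is $\rho_\nu$. Therefore
\[
\nabla_{x^j}F=\hat x^j-\alpha_j\nabla\rho_\nu,\qquad\text{where}\quad\alpha_j=\partial P_\nu/\partial\rho_\nu\ge u_j'(\rho_\nu).
\]
By Lemma~\ref{lem.gate}, $\rho_\nu>-1$ and $\alpha_j<8$. If $j\ge1$, it follows that $\rho_\nu\in(-1,1)$ or $\rho_\nu>2R_j$. In the first case $w_\nu=0$ near $x$, and we move to $\nu^-$. In the second case $w_\nu=1$ near $x$, and we move to $\nu^+$. At the leaf $t$ where we arrive, the same argument gives $\rho_t>2$. So $\omega(\rho_t)=1$ near $x$.

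Suppose that $t<\ell$, and let $j$ be the level of $\nu_t$. We moved left at $\nu_t$, so $\rho_{\nu_t}\in(-1,1)$. Since $P_{\rm root}=G_t$ near $x$, \eqref{eq.leaf} gives $\alpha_j=u_j'(\rho_{\nu_t})+u_0'(\rho_{\nu_t})\ge8$, a contradiction. Hence $t=\ell$, and we moved right at its parent $\nu_{\ell-1}$.
\end{proof}

Call $x$ \emph{$t$-quiet} if $\rho_{\nu_i}\le0$ at $x$ for all $i\in\{t,\dots,\ell-1\}$. Let $F_t(x;\theta)$ be the number obtained from the formula for $F(x)$ by replacing $\rho_{\nu_i}$ with $0$ for all $i\ge t$, and $q_t(\hat x^0)$ with $\theta$.

\begin{lemma}\label{lem.quiet}
The function $F_t$ depends only on the gates of the leaves $1,\dots,t-1$ and of the nodes $\nu_1,\dots,\nu_{t-1}$. If $t<\ell$ and $x$ is $t$-quiet, then $\|\nabla F(x)\|\ge\frac1{10}$ and $F(x)=F_{t+1}(x;0)$. If in addition $\theta\le\frac38$ and $q_t(\hat x^0)\le\frac38$, then
\[
|F(x)-F_t(x;\theta)|\le128\,|\theta-q_t(\hat x^0)| .
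\]
\end{lemma}
\begin{proof}
If $\rho_{\nu_i}\le0$, then $w_{\nu_i}$ and the ramp term of $\nu_i$ in \eqref{eq.node} both vanish. The only other occurrence of $\rho_{\nu_i}$ is in the product in $P_i$. Every leaf after $t$ lies in the right subtree of some $\nu_i$ with $i\ge t$. Such a leaf therefore has weight zero, both in $F_t$ and at any $t$-quiet point. This proves the claim about $F_t$ and the identity $F(x)=F_{t+1}(x;0)$. The gradient bound is Lemma~\ref{lem.F}(c).

For the last claim, $\rho_t<0$ both before and after the replacement, so the product in $P_t$ vanishes. Only the term $\pi_tu_0(\rho_t)$ can change. If $B(x^0)>16$, then $\rho_t<-2$ in both cases and this term is zero. Otherwise it changes by at most $128\,\pi_t|\theta-q_t(\hat x^0)|$, because $u_0$ is $8$-Lipschitz.
\end{proof}

\subsection{Concealing a Direction with Noise}\label{sec.hide}

The next lemma is the key to the deterministic bound. A typical linear function with unit slope is bounded by $a$ on only $e^{\mathcal O(a^2n_0)}$ given points. If the points are known in advance, a small smooth correction raises this number to $e^{\Omega(an_0)}$. The proof combines perceptron updates \cite{Nov}, a volume count in the spirit of \cite{CP}, and Lasry--Lions regularization \cite{LL}.

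\begin{lemma}\label{lem.interp}
Let $0\le a\le\frac1{16}$, and let $z_1,\dots,z_N$ lie in the unit ball of $\R^{n_0}$, where $N\le\frac{n_0}{16}e^{an_0/1024}$. Then there is a gate with $|q(z_i)|\le a$ for all $i$.
\end{lemma}
\begin{proof}
Put $s:=e^{-an_0/1024}$, so that $sN\le n_0/16$. If $s>\frac12$, then $N<n_0$. In that case take $\psi=0$ and a unit vector $v$ orthogonal to all the $z_i$. From now on let $s\le\frac12$, so that $a>0$. Put $z_0:=0$ and $\mu:=1/128$.

\emph{Choice of $v$.} We find $v$ with $1\le\|v\|\le2$ and
\begin{equation}\label{eq.pairs}
\ip v{z_i-z_j}\le a+\mu\|z_i-z_j\|^2\qquad\text{for all }i,j\in\{0,\dots,N\}.
\end{equation}
Start from a vector $v^0$ with $\|v^0\|\le2$. While some pair violates \eqref{eq.pairs}, replace $v$ with $v-2\mu(z_i-z_j)$. This lowers $\|v\|^2$ by
\[
4\mu\ip v{z_i-z_j}-4\mu^2\|z_i-z_j\|^2>4\mu a .
\]
So the process stops within $128/a$ steps, at a vector $v$ that satisfies \eqref{eq.pairs} and $\|v\|\le2$. Moreover, $v^0-v$ belongs to the set
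\[
\mathcal L:=\Big\{2\mu\sum_{i=1}^Nk_iz_i:\ k\in\mathbb Z^N,\ \|k\|_1\le256/a\Big\},
\]
which does not depend on $v^0$. Its size satisfies
\[
|\mathcal L|\le s^{-256/a}\sum_{k\in\mathbb Z^N}s^{\|k\|_1}=e^{n_0/4}\Big(\frac{1+s}{1-s}\Big)^N\le e^{n_0/4+4sN}\le e^{n_0/2}<2^{n_0}.
\]
By volume, the unit balls centered at the points of $\mathcal L$ do not cover the ball of radius $2$. Choosing $v^0$ outside their union gives $\|v\|\ge1$.

\emph{Choice of $\psi$.} Let $b_i:=\ip v{z_i}$ and
\[
\psi(z):=\min_{z'}\Big\{\max_{0\le i\le N}\big(b_i-\mu\|z'-z_i\|^2\big)+2\mu\|z-z'\|^2\Big\}.
\]
Keeping only the term $i=j$ shows that $\psi(z_j)\ge b_j$. Taking $z'=z_j$ and using \eqref{eq.pairs} shows that $\psi(z_j)\le b_j+a$. Hence $|q(z_j)|\le a$ for all $j$, and $|\psi(0)|\le a$.

It remains to check the bounds on $\psi$. The function $\chi(z'):=\max_i(b_i-\mu\|z_i\|^2+2\mu\ip{z_i}{z'})$ is convex and $2\mu$-Lipschitz. Its Moreau envelope $\tilde\chi(z):=\min_{z'}\{\chi(z')+\mu\|z'-z\|^2\}$ therefore has a gradient that is bounded by $2\mu$ and is $2\mu$-Lipschitz. Expanding the squares gives
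\[
\psi(z)=\tilde\chi(2z)-2\mu\|z\|^2 .
\]
So $\nabla\psi$ is Lipschitz with constant $12\mu<\frac18$. On the unit ball, $\|\nabla\psi\|\le8\mu=\frac1{16}$ and $|\psi|\le a+\frac1{16}\le\frac18$.
\end{proof}

In the next two lemmas, a method makes at most $N$ noisy evaluations of $F$ and returns a point $x$. It \emph{succeeds} if $\|\nabla F(x)\|<\frac1{10}$. We assume that
\begin{equation}\label{eq.dims}
0\le a\le\tfrac1{16},\qquad n_0\ge\max\{600,2n_1\},\qquad20\,\ell\,(N+1)\le e^{n_1/8}.
\end{equation}
Internal gates will always have $\psi=0$ and $\|v\|=1$. Such a gate is negative at $z$ whenever $\ip vz\le\|z\|/2$.

\begin{lemma}\label{lem.det}
Suppose that \eqref{eq.dims} holds and $N+1\le(\ell-1)N_0$, where $N_0:=\lfloor\frac{n_0}{16}e^{an_0/1024}\rfloor$. Then every deterministic method fails on some $F$, under static noise of size at most $128a$.
\end{lemma}
\begin{proof}
Count the returned point as a final query. Answer a repeated query as before, and do not count it again. Divide the distinct queries into consecutive stages $t=1,\dots,\ell-1$ of $N_0$ points each; the last stages may be shorter or empty.

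In stage $t$, answer a query $x$ with $F_t(x;0)$. At the end of the stage, fix two gates. Choose the gate of leaf $t$ by Lemma~\ref{lem.interp}, so that $|q_t(\hat x^0)|\le a$ at all the queries of this stage. Choose the gate of $\nu_t$ to be negative at all the queries made so far. This is possible by (F2), since $(N+1)e^{-n_1/8}<1$. The gate of leaf $\ell$ is arbitrary.

By Lemma~\ref{lem.quiet}, each answer uses only gates that are already fixed. Every query of stage $t$ is $t$-quiet for the final function $F$. So its answer is within $128a$ of $F(x)$, and $\|\nabla F(x)\|\ge\frac1{10}$. Let $\bar F$ equal the given answers at the queries and equal $F$ elsewhere. The method behaves identically on $\bar F$, and it fails.
\end{proof}

Against a randomized method the gates must be fixed in advance. The noise then conceals any information that it is large enough to cover, and it reveals one linear measurement otherwise.

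\begin{lemma}\label{lem.rand}
Suppose that \eqref{eq.dims} holds and $N\le(\ell-1)n_0e^{a^2n_0/8}/400$. Then every randomized method succeeds with probability at most $2/9$ on some $F$, under some noise of size at most $128a$. The same conclusion holds with static noise if instead $N\le(\ell-1)e^{a^2n_0/4}/30$.
\end{lemma}
\begin{proof}
Draw all gates independently, with $\psi=0$. Internal nodes receive uniform unit vectors. Leaf $t$ receives $v_t=\sqrt{2/n_0}\,g_t$, where $g_t$ is a standard Gaussian vector. Call the draw \emph{valid} if $1\le\|v_t\|\le2$ for all $t$. By the Chernoff bound for the chi-square distribution and \eqref{eq.dims}, the draw is invalid with probability at most $2\ell e^{-n_0/16}\le\frac1{10}$.

\emph{A game.} The game keeps a stage $t$ and a subspace $V\subseteq\R^{n_0}$, initially $t=1$ and $V=\{0\}$. It treats a query $x$ as follows.
\begin{enumerate}
\item Let $z:=(I-\Pi_V)\hat x^0$. If $|\ip{v_t}z|>a$, call the query a \emph{hit} and add $z$ to $V$.
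\item If $\|\Pi_Vv_t\|\le\frac14$, answer $F_t(x;\theta)$ with $\theta=\ip{\Pi_Vv_t}{\hat x^0}$.
\item Otherwise, answer $F_{t+1}(x;0)$ and begin stage $t+1$ with $V=\{0\}$.
\end{enumerate}
The game stops when stage $\ell-1$ ends. In step 2 we have $|\theta|\le\frac14$ and $|\theta-q_t(\hat x^0)|\le a$. By Lemma~\ref{lem.quiet}, for a valid draw the answer to a $t$-quiet query in stage $t$ is within $128a$ of $F(x)$.

\emph{All points are likely to be quiet.} Run the method against the game. The points it produces in stages $1,\dots,t$, including the returned point if it falls there, do not depend on the vector at $\nu_t$. By (F2), the probability that some point produced in some stage $t$ is not $t$-quiet is at most $\ell(N+1)e^{-n_1/8}\le\frac1{10}$.

\emph{The game is unlikely to stop.} For a hit at query $i$, put $\xi_i:=\ip{g_t}z/\|z\|$. Since $\|z\|\le1$, we have $|\xi_i|>\lambda:=a\sqrt{n_0/2}$. Let $Z$ be the sum of $\xi_i^2$ over all hits. The vectors $z$ of the hits in one stage are orthogonal. So each completed stage contributes $\|\Pi_Vg_t\|^2>n_0/32$ to $Z$.

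For a fixed set $\mathcal I\subseteq\{1,\dots,N\}$, consider the \emph{forced run} in which the test in step 1 is skipped and exactly the queries in $\mathcal I$ are treated as hits. Put $\xi_i=0$ if $z=0$ or if query $i$ is never made. In this run, every answer depends only on the random seed, the internal gates, the vectors of completed leaves and $\Pi_Vg_t$. By induction over the queries, $(I-\Pi_V)g_t$ is standard Gaussian on $V^\perp$ given this information. So, conditionally on the past, each $\xi_i$ with $i\in\mathcal I$ is either standard normal or zero. For a standard normal $\xi$,
\[
\E\big[e^{\xi^2/4}\mathbf 1\{|\xi|>\lambda\}\big]=\sqrt2\,\Prob\big[\sqrt2\,|\xi|>\lambda\big]\le\sqrt2\,e^{-\lambda^2/4}=:\zeta .
\]
The product $\prod_{i\in\mathcal I}e^{\xi_i^2/4}\mathbf 1\{|\xi_i|>\lambda\}$ in the forced run therefore has expectation at most $\zeta^{|\mathcal I|}$.

When the true set of hits is $\mathcal I$, the true and forced runs coincide, and this product equals $e^{Z/4}$. Summing over $\mathcal I$ gives $\E e^{Z/4}\le(1+\zeta)^N$. By Markov's inequality, the game stops with probability at most
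\[
\exp\Big(\sqrt2\,Ne^{-a^2n_0/8}-\frac{(\ell-1)n_0}{128}\Big)\le e^{-n_0/256}\le\frac1{10}.
\]

\emph{Conclusion.} For a valid draw, define the error rule by running the game on the queries received. It returns the game's answer if the game has not stopped and that answer is within $128a$ of $F(x)$. Otherwise it returns $F(x)$. If all points are quiet and the game does not stop, the method sees exactly the game's answers, and it fails by Lemma~\ref{lem.quiet}. Its success probability, conditional on a valid draw, is thus at most $\frac{2/10}{9/10}=\frac29$. Some valid draw therefore has success probability at most $\frac29$.

\emph{Static noise.} Obtain $\bar F$ from $F$ by replacing each value $q_t(\hat x^0)$ with $0$ whenever $|q_t(\hat x^0)|\le a$. As in the proof of Lemma~\ref{lem.quiet}, this changes each $G_t$ by at most $128a$. So $|\bar F-F|\le128a$ by \eqref{eq.G}.

Modify the game so that each stage ends at its first hit, and apply the same replacement to the completed leaves in every answer. The answer to a $t$-quiet query in stage $t$ is then exactly $\bar F(x)$. The bound on non-quiet points is unchanged. The game now stops only after exactly $\ell-1$ hits. By the forced runs and $\Prob[|\xi|>\lambda]\le e^{-\lambda^2/2}$, this has probability at most
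\[
\binom N{\ell-1}e^{-(\ell-1)\lambda^2/2}\le(e/30)^{\ell-1}\le\tfrac1{10}.
\]
The conclusion follows as before.
\end{proof}

\subsection{Main Complexity Theorems}\label{sec.main}

We now combine the preceding lemmas. Recall $T$ and $\eta$ from \eqref{eq.Teta}.

\begin{theorem}\label{thm.main}
There are absolute constants $C\ge8$ and $\gamma\in(0,1]$ such that the following statements hold for $p\in\{1,2\}$, $T\ge C$ and $0\le\eta\le\gamma$.
\begin{itemize}
\item[(a)] For every $n$, Algorithm~\ref{alg} with suitable $(r,h,K)$ achieves
\[
\mathcal N_p\le C\,nT\exp(Cn\eta^p).
\]
\item[(b)] If $n\ge C\log^2T$, then
\[
\mathcal N_p\ge\gamma\,nT\exp(\gamma n\eta^p).
\]
If only static noise is allowed, this bound still holds for $p=1$, and randomized methods need at least $\gamma T(n+\exp(\gamma n\eta^2))$ evaluations.
\item[(c)] The bounds in (b) hold for $m=0$. They also hold for $m=1$, with an exactly known linear objective and a constraint satisfying $\|J(x)\|\ge2(\|\nabla f\|+\epsilon)/\Lambda$ everywhere. In both cases they hold even if the method need only return $x$ with $\min_y\|\nabla f(x)+J(x)^\top y\|\le\epsilon$.
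\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $\gamma_1:=1/(3600C_0)$ and assume that $\eta\le\gamma_1$. Set $K=\lceil72T\rceil$ and
\[
r=\min\{n,\lfloor(\gamma_1/\eta)^p\rfloor\},\qquad
h=\frac{\epsilon}{30C_0M\sqrt r}\ \ (p=1),\qquad
h=\frac{\epsilon}{30C_0M}\ \ (p=2),
\]
with $r=n$ if $\eta=0$. In either case, the relevant bound in Lemma~\ref{lem.est} is at most
\[
\epsilon/30+120C_0r^{1/p}\eta\epsilon\le\epsilon/15 .
\]
Under Option~II we apply that lemma conditionally on the earlier iterations. Lemma~\ref{lem.sqp} now gives the required guarantee. Each iteration uses at most $1+2r\,9^{\lceil n/r\rceil}$ evaluations, and $n/r\le1+2n(\eta/\gamma_1)^p$. This proves (a).

(b) Take $m=0$, put $s:=400C_1\epsilon^2/M$, and let $f(x):=sF(20\epsilon x/s)$. By Lemma~\ref{lem.F}, $\nabla f$ is $M$-Lipschitz. Also, $\|\nabla f(x)\|\le\epsilon$ implies $\|\nabla F\|\le\frac1{20}$ at the corresponding point. Put
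\[
a:=\frac{\eta}{51200\,C_1}\qquad\text{and}\qquad T':=\frac{T}{44800\,C_1}.
\]
Noise of size $128a$ in $F$ becomes noise of size $\delta$ in $f$. If $\ell\le T'$, then $f(0)\le0$ and $f\ge-\Delta$. We take $C$ large enough that $T'\ge2$. The condition $n\ge C\log^2T$ also lets us assume that $n$ exceeds any fixed absolute constant.

For a height $H$ to be chosen, set
\[
n_1:=\Big\lfloor\frac n{3H}\Big\rfloor,\qquad n_0:=n-Hn_1,\qquad\beta:=\frac{a^pn}{2048},\qquad N:=\Big\lfloor\frac{\ell ne^\beta}{1600}\Big\rfloor .
\]
Then $n_0\ge2n/3\ge\max\{600,2n_1\}$. Since $\ell-1\ge\ell/2$ and $\beta\le a^pn_0/1024$, the number $N$ meets the budget condition of Lemma~\ref{lem.det} if $p=1$, and the first budget condition of Lemma~\ref{lem.rand} if $p=2$. Moreover, $20\ell(N+1)\le\ell^2ne^\beta$. So \eqref{eq.dims} follows from
\begin{equation}\label{eq.need}
2\log\ell+\log n+\beta\le n_1/8 .
\end{equation}
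Whenever \eqref{eq.need} holds and $\ell\le T'$, those lemmas give $\mathcal N_p\ge N+1\ge\ell ne^\beta/1600$. We distinguish two cases.

If $\beta\ge2\log T$, take $H=1$. Since $\beta\le n/2048$, \eqref{eq.need} holds for large $n$. Hence $\mathcal N_p\ge ne^\beta/800\ge nTe^{\beta/2}/800$.

If $\beta<2\log T$, take $H=\lfloor\log_2T'\rfloor$. The left-hand side of \eqref{eq.need} is at most $4\log T+\log n$. The right-hand side is at least $\frac18\lfloor n/(3\log_2T)\rfloor$, and $n/\log T\ge\max\{C\log T,\sqrt{Cn}\}$. So \eqref{eq.need} holds for large $C$. Since $\ell\ge T'/2$, we get $\mathcal N_p\ge nT'e^\beta/3200$.

This proves the displayed bound in (b). For $p=1$, the noise in Lemma~\ref{lem.det} is static. For $p=2$ and static noise, repeat the two cases with the smaller number $N=\lfloor\ell e^\beta/60\rfloor$ and the second part of Lemma~\ref{lem.rand}. This gives a lower bound of order $Te^{\beta/2}$. Taking $a=0$ in the first argument gives a lower bound of order $nT$ with exact values. The larger of these two bounds is at least half their sum.

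(c) The instances above have $m=0$. For $m=1$, let $f_0$ be such an instance in dimension $n-1$, with $(M,\Delta,\delta,\epsilon)$ replaced by $(M/4,\Delta/5,\delta/4,2\epsilon)$. This changes $T$ and $\eta$ only by constant factors. For $x=(z,\tau)\in\R^{n-1}\times\R$, define
\[
f(x):=2\epsilon\tau\qquad\text{and}\qquad c(x):=\frac4\Lambda\big(f_0(z)-2\epsilon\tau\big).
\]
Then $L=\epsilon_f=0$, $\Lambda\Gamma\le M$, $\Lambda\epsilon_c\le\delta$ and $\|J\|\ge8\epsilon/\Lambda\ge2(\|\nabla f\|+\epsilon)/\Lambda$. Also, $\phi(x)\ge f_0(z)\ge-\Delta/5$ and $\phi(0)\le4\Delta/5$. So both assumptions hold.

With $\theta:=4y/\Lambda$, we have $\nabla f+J^\top y=(\theta\nabla f_0(z),\,2\epsilon(1-\theta))$. If this vector has norm at most $\epsilon$, then $\theta\ge\frac12$ and $\|\nabla f_0(z)\|\le2\epsilon$. Each evaluation of $(f,c)$ can be simulated by one evaluation of $f_0$. The bounds in (b) therefore transfer, after adjusting $C$ and $\gamma$.
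\end{proof}

\begin{remark}
The condition $n\ge C\log^2T$ is needed only to multiply the cost of the noise by the full factor $T$. Since $\mathcal N_p$ is nondecreasing in $\Delta$, the bound $\mathcal N_p\ge\gamma n\exp(\gamma n\eta^p)$ holds for all $T\ge C$ as soon as $n$ exceeds an absolute constant.
\end{remark}

The restriction to bounded $\eta$ cannot be removed, because beyond a constant level the task is impossible.

\begin{theorem}\label{thm.imp}
If $\eta\ge8$ and $T\ge8$, then $\mathcal N_1=\mathcal N_2=\infty$.
\end{theorem}
\begin{proof}
Let $s$ be the first coordinate of $Mx/(4\epsilon)$, and let $f_\pm(x):=\frac M4\|x\|^2\pm\frac{8\epsilon^2}M\sin s$. Both functions satisfy Assumption~\ref{ass.prob}, and both are consistent with $\bar f(x)=\frac M4\|x\|^2$. Their first partial derivatives are $2\epsilon(s\pm\cos s)$. A point that is $\epsilon$-stationary for both would satisfy $|s|+|\cos s|\le\frac12$, which is impossible. So every method succeeds with probability at most $\frac12$ on one of them.
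\end{proof}

Together, the two theorems determine the noise floor for each budget.

\begin{corollary}\label{cor.floor}
Let $T\ge C$, $n\ge C\log^2T$ and $b\ge\max\{C^2,2/\gamma\}$. The supremum of the noise levels $\delta$ for which $\mathcal N_p\le b\,nT$ is, up to absolute constant factors,
\[
\frac{\epsilon^2}M\,\min\Big\{1,\frac{\log b}n\Big\}^{1/p}.
\]
The same holds for static noise if $p=1$, or if $p=2$ and $b\ge n$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.main}(a), the budget suffices when $\eta^p\le\min\{\gamma^p,(\log b)/(2Cn)\}$. For the converse, define $\eta_*$ by $\eta_*^p=3(\log b)/(\gamma n)$. If $\eta_*\le\gamma$, then at $\eta=\eta_*$ Theorem~\ref{thm.main}(b) requires at least $\gamma nTb^3>b\,nT$ evaluations. For randomized methods under static noise it requires at least $\gamma Tb^3$, which exceeds $b\,nT$ when $b\ge n$. Larger noise levels only enlarge the class of instances. If $\eta_*>\gamma$, then $(\log b)/n$ is bounded below by an absolute constant, and Theorem~\ref{thm.imp} gives the claim.
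\end{proof}

\begin{remark}
With $r=n$, the two terms in \eqref{eq.estdet} balance at the classical interval $h\asymp\sqrt{\delta/M}$. The two terms in \eqref{eq.estrand} balance at $h\asymp n^{1/4}\sqrt{\delta/M}$. By Corollary~\ref{cor.floor}, these two difference schemes already attain the optimal deterministic and randomized floors for budgets of order $nT$. Lowering either floor by a further large factor $k$ multiplies the cost by $e^{\Theta(k^2)}$ for deterministic methods and by $e^{\Theta(k^4)}$ for randomized ones, until the limit of order $\sqrt{M\delta}$ is reached.
\end{remark}

\section{Final Remarks and Future Work}\label{sec.final}

We have determined, up to absolute constants in the prefactor and the exponent, the number of noisy values needed to find approximate stationary points of smooth problems with or without equality constraints. The factor $\sqrt n$ in the finite-difference noise floor is unavoidable for deterministic methods of comparable cost. Randomization reduces it to $n^{1/4}$, and no further.

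Several questions remain. Our sharp randomized lower bound lets the errors depend on earlier queries. For static noise, the randomized bounds match when $n\eta^2=\mathcal O(1)$ or $n\eta^2=\Omega(\log n)$, and the range in between is open. We count only evaluations, and we give no efficient solver for \eqref{eq.fit} when $r<n$. The minimax statement concerns the aggregate quantities $M$ and $\delta$, which the method is assumed to know, and we have not tried to make the absolute constants small. It would also be of interest to find the corresponding trade-offs under convexity or higher-order smoothness.

\end{document}
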